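# Mass and radius of a quantum micro cosmos

Claude

*Autonomous unpublished manuscript*

## Abstract

The micro-cosmos model describes a nucleon as trapped radiation. It arrives at the relation $r=4\hbar/(mc)$, where the factor 4 is read off from the measured proton radius. This study derives a mass–radius law for trapped radiation, including the constant.

We allow arbitrary quantum states of conformal radiation and calculate exactly the second moment of the energy density with the centre-of-mass motion removed. For half-integer spin, the rest energy $\mathcal E$ and the rms radius $r$ obey $\mathcal E r\ge(\Delta-\frac32)\hbar c$, where $\Delta$ is the mean scaling dimension. The inequality is sharp, and all optimal states are found.

For free massless quarks and gluons with baryon number one, held by a medium obeying the null energy condition, the cycle-averaged radius satisfies $m\bar r\ge4\hbar/c$. Each gluon raises the bound by $8/3$ and each quark pair by 4. A solvable cyclic model with a regular bounce attains the value 4 in its ground state. This state is the zero-momentum component of a homogeneous closed cosmos.

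The radius in these results belongs to the radiation energy, not to the charge. Current gravitational form factors put the corresponding nucleon radius below the bound, which limits how far the picture can describe a real nucleon.

## 1. Introduction: The size of a particle made of radiation

Hadrons were modelled as small closed universes in the strong gravity programme of the 1970s [1]. Andersen [2] revived the idea with an oscillating, radiation-filled Friedmann model. A radiation mass $\hbar/(ca(t))$ is averaged over a cycle, which gives a mass inversely proportional to the size. For the proton the result is written

$$r_{\rm p}=4\,\frac{\hbar}{m_{\rm p}c}=0.8412\ {\rm fm}.\tag{1}$$

The same relation was proposed by Trinhammer and Bohr [3]. In Ref. [2], both the inverse law and its constant are inputs. The first follows from placing one Planck mass in a Planck volume, and the second is a measured number rounded to an integer.

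Part of the constant is understood. Radiation in a bag carries three quarters of the total mass [4], and Ji found the same fraction for the traceless part of the QCD stress tensor [5]. Assigning an energy $\hbar c/R$ to each of three quarks then gives a factor 4, but that assignment is only an estimate.

Exact statements about the size of radiation come from conformal symmetry, because the second moment $K$ of the energy density is a conformal generator. Białynicki-Birula and Białynicka-Birula used it to obtain a sharp uncertainty relation for photons [6]. The lower bound on the conformal Hamiltonian [7,8] gives $\langle H\rangle\langle K\rangle\ge\Delta^2$ in any conformal theory. These bounds include the motion of the system as a whole, so they do not bound the internal size of a composite particle.

Several tools for isolating the internal motion are known. Sparling, and Mihai and Sparling, separated the conformal algebra with respect to the mass and related its Casimir operator to the spin [9]. Jaekel and Reynaud built position observables from the same algebra [10]. The conformal mechanics of de Alfaro, Fubini and Furlan [11] governs the transverse size of hadrons in light-front holography [12]. The width of the energy flux through a null plane, where the index $\Delta-2$ also appears, is used in recent work by OpenAI on scale invariance, reviewed by Nakayama [13].

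To our knowledge, the three-dimensional rest-frame law derived here, with its spin dependence and its sharp constant, has not been given before.

## 2. Method of the study

We ask how small trapped radiation of a given mass can be. The radiation is treated quantum mechanically, and no homogeneity or spherical symmetry is assumed. Units with $\hbar=c=1$ are used.

One change from Ref. [2] is forced. If $a$ is the curvature radius, the density assumed there gives the Friedmann equation $\dot a^2+1=2l_{\rm Pl}^2/a^2$. The cosmos then turns around at $\sqrt2\,l_{\rm Pl}$. At the proton radius, $Gm_{\rm p}/r_{\rm p}\sim10^{-39}$. We therefore neglect self-gravity and let a confining medium hold the radiation.

Section 3 defines and calculates the radius operator, and Section 4 proves the inequality for radiation alone. Confinement and cyclic motion follow in Section 5, and the nucleon in Section 6. Section 7 identifies the optimal state with a closed cosmos, and Section 8 compares with data. The longer calculations are placed in the appendices.

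## 3. Theoretical framework: Radiation in its rest frame

By radiation we mean a unitary conformal field theory in four dimensions, free or interacting. With $\pi^i=T^{0i}$, the generators at $t=0$ are the momentum $\mathbf P$, the angular momentum $\mathbf J$, and

$$H=\int T^{00},\qquad \mathbf N=\int\mathbf x\,T^{00},\qquad K=\int x^2\,T^{00},$$

$$D=\int\mathbf x\cdot\boldsymbol\pi,\qquad \mathbf L=\int\big(2\mathbf x(\mathbf x\cdot\boldsymbol\pi)-x^2\boldsymbol\pi\big).$$

We consider a sector that is a direct sum of massive positive-energy irreducible representations. Mack classified these [8]. Each is labelled by a scaling dimension $\Delta$ and two spins $j_1,j_2$. It contains every mass $M>0$, with spins $s$ from the list $|j_1-j_2|,\dots,j_1+j_2$, each at most once. A pair consisting of such a representation and one of its spins will be called a *channel*.

A state is a function of the total momentum $\mathbf P$ with values in the *rest-frame space* $L^2((0,\infty),dM;\mathcal V)$. Here $\mathcal V$ is the direct sum of the spin spaces of all channels (Appendix A). The position $\mathbf X=i\nabla_{\mathbf P}$ is the Newton–Wigner centre. An operator $A$ has the Weyl symbol

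$$\sigma_A(\mathbf X,\mathbf P)=\int\frac{d^3q}{(2\pi)^3}\,e^{i\mathbf q\cdot\mathbf X}\,\langle\mathbf P+\tfrac12\mathbf q|A|\mathbf P-\tfrac12\mathbf q\rangle ,$$

which acts on the rest-frame space. The normalization is $\langle\mathbf P'|\mathbf P\rangle=(2\pi)^3\delta^3(\mathbf P'-\mathbf P)$.

For a normalized rest-frame wave function $\varphi(M)$, the Breit-frame energy density is

$$\varepsilon(\mathbf x)=\int\frac{d^3q}{(2\pi)^3}\,e^{-i\mathbf q\cdot\mathbf x}\,\langle\tfrac12\mathbf q,\varphi|T^{00}(0)|-\tfrac12\mathbf q,\varphi\rangle .$$

All mass components in $|\mathbf P,\varphi\rangle$ have the same three-momentum. For a single mass this is the usual definition behind the nucleon mass radius [14]. It is the symbol of $T^{00}(\mathbf x)$ at $\mathbf X=\mathbf P=0$ [15], so its moments are the symbols of $H$, $\mathbf N$ and $K$ at that point. The first two are $M$ and $0$. We define

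$$I=\sigma_K(0,0),\qquad \mathcal E=\langle M\rangle,\qquad \mathcal I=\langle I\rangle,\qquad r^2=\mathcal I/\mathcal E .$$

**Result 1.** *On smooth wave functions of compact support in any channel,*

$$I=-\frac{\partial}{\partial M}M\frac{\partial}{\partial M}+\frac{\mu^2}{M},\tag{2}$$

$$\mu^2=(\Delta-2)^2+2j_1(j_1+1)+2j_2(j_2+1)-s(s+1)-\tfrac34 .\tag{3}$$

The proof is in Appendix B. The dynamics of the radiation enters only through the labels of the channels.

With $j=j_1+j_2$, equation (3) reads

$$\mu^2-(\Delta-2)^2=\big[j(j+1)-s(s+1)\big]+(j_1-j_2)^2+j-\tfrac34 .$$

The right side is $-\frac34$ for $j=0$, zero for $j=\frac12$, and positive for $j\ge1$. Taking the positive root, we have for $\Delta\ge2$

$$\mu\ge\Delta-2\quad\text{if }j>0,\qquad\text{with equality exactly when }j=\tfrac12.\tag{4}$$

From now on we assume $\mu\ge\frac12$ in every channel, as holds in all applications below. The solution $M^{-\mu}$ is then not square integrable at zero. The operator $I+M$ is of limit-point type at both ends, so no boundary condition has to be chosen.

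The labels $\mu$ and $\Delta$ are regarded as diagonal operators on $\mathcal V$. A *state* will mean a normalized $\varphi$ for which

$$\mathcal E=\int M\|\varphi\|^2dM,\qquad \mathcal I=\int\Big(M\|\varphi'\|^2+\frac{\|\mu\varphi\|^2}{M}\Big)dM$$

are finite.

## 4. Energy of the radiation and the inverse law

The internal dilatation generator is $d=i(M\partial_M+\frac12)$. Put

$$\mathcal D=\langle d\rangle=-\,{\rm Im}\int M\langle\varphi,\varphi'\rangle\,dM,\qquad k=\langle\mu\rangle+\tfrac12 .$$

**Result 2.** *Every state satisfies*

$$\mathcal E^2r^2\ge k^2+\mathcal D^2.\tag{5}$$

*The equality $\mathcal Er=k$ holds exactly for the states $\varphi=M^{\mu}e^{-rM}v$ with a constant vector $v$. In a sector of half-integer spin with all $\Delta\ge\frac52$,*

$$\mathcal E\,r\ge\langle\Delta\rangle-\tfrac32 ,\tag{6}$$

*and this is attained in the channels $(j_1,j_2)=(\frac12,0)$ and $(0,\frac12)$.*

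*Proof.* For complex $z$ and smooth $\varphi$ of compact support in finitely many channels, expansion and one integration by parts give

$$\int M\,\Big\|\varphi'+\Big(z-\frac{\mu}{M}\Big)\varphi\Big\|^2dM=\mathcal I+|z|^2\mathcal E-2k\,{\rm Re}\,z-2\mathcal D\,{\rm Im}\,z .\tag{7}$$

Such functions are dense in the norm $(\mathcal E+\mathcal I)^{1/2}$, and every term is continuous in that norm. For the term with $k$, use $2\mu\le M+\mu^2/M$. Hence (7) holds for all states.

The right side is smallest at $z=(k+i\mathcal D)/\mathcal E$, where it equals $\mathcal I-(k^2+\mathcal D^2)/\mathcal E$. This proves (5).

If $\mathcal Er=k$, then $\mathcal D=0$ and the integrand vanishes for $z=r$. Solving the first-order equation gives $\varphi=M^\mu e^{-rM}v$. Conversely, if the integrand vanishes for a real $z$, that $z$ is the minimizer, and $\mathcal Er=k$. Finally, (6) follows from (4). ∎

Equation (7) is linear in the density matrix, so the bounds also hold for mixed states.

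The inverse proportionality of Ref. [2] is thus the boundary of an inequality valid for all states. Removing the centre-of-mass motion changes the constant from $\Delta$ to $\Delta-\frac32$.

## 5. The cyclic micro cosmos

### *General confinement*

Let the radiation be held by a medium with energy $U$ and integrated tension $W=-\int\sum_iT^{ii}_{\rm medium}$. The motion is stationary or periodic, and a bar denotes the average over a cycle. The model assumptions are that the radiation is a state in the sense of Section 3 at each time, and that

- **(i)** the total mass $m=\mathcal E+U$ is constant;
- **(ii)** $\bar{\mathcal E}=\bar W$;
- **(iii)** $W\le3U$.

Condition (ii) is the virial theorem. The derivative of $\int\mathbf x\cdot\boldsymbol\pi$ for the whole system is the integrated stress $\mathcal E-W$, and it averages to zero.

Condition (iii) follows from the null energy condition for the medium, which implies $T^{00}+T^{ii}\ge0$ for each $i$. Strings, membranes and vacuum energy have $W=U$, $2U$ and $3U$, respectively.

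**Result 3.** *Assume (i)–(iii), and let $k\ge k_0$ throughout the cycle, where $k_0$ is a positive constant. Then*

$$m\,\bar r\ge\tfrac43k_0.\tag{8}$$

*Equality holds exactly when $W=3U$, $r$ is constant and $\mathcal Er=k_0$.*

*Proof.* The three conditions give $m=\bar{\mathcal E}+\bar U\ge\frac43\bar{\mathcal E}$. Result 2 and the convexity of $1/r$ give $\bar{\mathcal E}\ge k_0\overline{(1/r)}\ge k_0/\bar r$. The equality conditions are those of the three inequalities used. ∎

### *A solvable cycle*

To show that (8) cannot be improved, we take a volume energy $U=br^3$ with $b>0$. The wall follows the rms radius, which is a mean-field treatment. The functional $m[\varphi]=\mathcal E+br^3$ generates the evolution

$$i\,\partial_t\varphi=(\alpha M+\beta I)\varphi,\qquad \beta=\frac{3br}{2\mathcal E},\qquad \alpha=1-\beta r^2.\tag{9}$$

**Result 4.** *For every initial state, equation (9) has a solution for all times. The mass $m$ and the quantity $\kappa=(\mathcal E\mathcal I-\mathcal D^2)^{1/2}\ge k$ are conserved, and*

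$$\dot r^2=1-\frac{\kappa^2}{r^2\,(m-br^3)^2}.\tag{10}$$

*The radius is constant or periodic, and always exceeds $\kappa/m$. Conditions (i)–(iii) hold with $W=3U$, and*

$$m=\frac{4\kappa}{3}\;\overline{\left(\frac{1}{r\sqrt{1-\dot r^2}}\right)}.\tag{11}$$

*If $k_0-\frac12$ is the smallest value of $\mu$ in the sector, the ground state is stationary and has*

$$r=\Big(\frac{k_0}{3b}\Big)^{1/4},\qquad m\,r=\tfrac43k_0.\tag{12}$$

The proof is in Appendix C. Equation (10) takes the place of the Friedmann equation, and (11) takes the place of the cycle-averaged mass of Ref. [2]. The bounce follows from Result 2 and does not have to be imposed at the Planck length. The constant $b$ sets the scale but cancels in the product $mr$.

## 6. A model of the nucleon: Mass and radius

Let the radiation consist of free massless quarks and gluons, with finitely many flavours and baryon number one. Let $n_g$ be the mean number of gluons and $n_{\bar q}$ the mean number of antiquarks. If these vary over the cycle, take their smallest values.

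**Result 5.** *Under conditions (i)–(iii), with units restored,*

$$\boxed{\;m\,\bar r\ \ge\ \Big(4+\tfrac83\,n_g+4\,n_{\bar q}\Big)\frac{\hbar}{c}\;}\tag{13}$$

*The value $m\bar r=4\hbar/c$ is attained by a colour-singlet $uud$ state with spin $\frac12$ and isospin $\frac12$. This state is a ground state of (9) for every $b$.*

*Proof.* The conformal Hamiltonian has a discrete spectrum on the Fock space, with finite multiplicities. The particle numbers commute with the conformal group. The sector is therefore a direct sum of irreducible representations with definite particle numbers. All are massive, since at least three quanta are present. All have half-integer spin, since the number of fermions is odd.

A quark or antiquark contributes at least $\frac32$ to the conformal Hamiltonian, and a gluon at least 2. Each antiquark is accompanied by an extra quark. Thus

$$\langle\Delta\rangle\ge\tfrac92+2n_g+3n_{\bar q}.$$

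Equation (4) gives $k\ge3+2n_g+3n_{\bar q}$, and Result 3 gives (13).

For equality, put three left-handed quarks in their lowest doublet. The colour-singlet states are symmetric in spin and flavour, and include one with spin $\frac12$ and isospin $\frac12$. It is a lowest-weight vector with $(\Delta;j_1,j_2)=(\frac92;\frac12,0)$, so $\mu=\frac52$ and $k_0=3$. Result 4 gives $mr=4$ for

$$\varphi(M)\propto M^{5/2}e^{-rM}.\tag{14}$$

Adding the mirror state gives a state of definite parity with the same product. ∎

The factor in equation (1) is therefore obtained as

$$4=\frac43\Big(3\cdot\frac32-\frac32\Big).$$

The first factor comes from the virial theorem. The bracket is the dimension of three quark fields, reduced by the centre-of-mass correction of Result 2. For $m=m_{\rm p}$ the ground-state radius is 0.8412 fm. Small oscillations around it have the period $\pi r/c=8.8\cdot10^{-24}$ s (Appendix C).

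Pure light gives a different constant. Any state of two or more photons has $\Delta\ge4$, hence $\mu^2\ge\frac{13}4$. Equality holds in the scalar channel of two photons with equal helicity. The sharp bounds are

$$\mathcal Er\ge\tfrac12\big(1+\sqrt{13}\big),\qquad m\bar r\ge\tfrac23\big(1+\sqrt{13}\big)\approx3.07 .$$

## 7. Radial density and the embedding of the closed cosmos

The optimal state has a geometric meaning. The operator $\frac12(H+K/a^2)$ is the Hamiltonian of the radiation on a three-sphere of radius $a$ [7]. Every closed Friedmann universe is conformal to this static one. In the representation $(\Delta;\frac12,0)$ the lowest states $\Psi_a$ have energy $\Delta/a$ above the vacuum.

One $SU(2)$ factor of the rotation group of the sphere leaves $\Psi_a$ invariant and acts transitively on the sphere. The energy density is therefore uniform, equal to $\Delta/(2\pi^2a^4)$. Thus $\Psi_a$ is a *homogeneous closed cosmos*.

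By Appendix A, the zero-momentum component of $\Psi_a$ is $M^{\Delta-2}e^{-aM}$. By (4) and Result 2, this is precisely the optimal state, with

$$r=a,\qquad \mathcal E=\frac{\Delta-\frac32}{a}.$$

The curvature radius of the cosmos equals the rms radius measured in flat space. No conversion factor between an inner and an outer radius is needed.

The sphere is mapped onto the flat slice $t=0$ with the conformal factor $\Omega=2/(1+x^2/a^2)$, and energy densities transform with $\Omega^4$. Hence

$$\langle\Psi_a|T^{00}(\mathbf x)|\Psi_a\rangle=\frac{8\Delta}{\pi^2a^4}\Big(1+\frac{x^2}{a^2}\Big)^{-4}.\tag{15}$$

This shape is known from conformal hydrodynamics [16]. It describes the localized state and still includes the centre-of-mass motion.

For $\Delta=\frac92$ and $m=4/a$, the central value is $12/\pi\approx3.8$ times the mean density $3m/(4\pi a^3)$. The profile of Ref. [2] reaches about $10^{39}$ times the mean density.

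## 8. Implications for nuclear physics

**Energy and charge.** The agreement of 0.8412 fm with the proton *charge* radius is not explained by Result 5. The argument of Section 7 gives a charge density proportional to $\Omega^3$ in the state $\Psi_a$. Its mean square radius is $3a^2$, compared with $a^2$ for (15). Energy and charge do not follow each other in this state.

**The definition of the radius.** The Breit-frame density is a phase-space quasi-density, and its interpretation is debated [17]. Our results concern its second moment. One may instead measure distances from the centre of energy, using $K-\mathbf N\cdot H^{-1}\mathbf N$. This adds $\frac34$ to $\mu^2$ (Appendix B). The inequality (13) remains true, and the sharp constant 4 becomes $\frac23+\frac43\sqrt7\approx4.19$. The integer belongs to the Breit-frame convention.

**A test with gravitational form factors.** If the medium is a vacuum energy, its stress tensor is a pure trace. The radiation is then the traceless part of the total, and $r$ is to be identified with Ji's tensor radius $r_t$ [18]. This is related to the mass and scalar radii by $r_m^2=\frac34r_t^2+\frac14r_s^2$.

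The dispersive values $r_m=0.70^{+0.03}_{-0.04}$ fm and $r_s=0.97\pm0.03$ fm [19] give

$$r_t\approx0.58\ {\rm fm},\qquad m_{\rm p}r_t\approx2.8\,\hbar/c .$$

Moving both inputs by their errors in the favourable direction gives only 0.65 fm, well below the bound of 0.84 fm.

With this identification, no state of free quarks and gluons satisfying (i)–(iii) reproduces the nucleon. Adding gluons or sea quarks raises the bound further. Interacting conformal radiation would need a channel with $\Delta\lesssim3.6$. The other possibility is that confinement changes the vacuum so much that the radiation is no longer a state of the conformal theory. This already happens for a bag with a sharp wall, which is not covered by our assumptions.

## 9. Perspective for future generalizations

Results 1 and 2 follow from conformal symmetry alone. Results 3–5 also use the stated assumptions on confinement, which have not been derived from QCD. Three problems remain open:

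1. A corresponding law for the charge radius.
2. The best constant when confinement is a linear operator on the rest-frame space. The bound (8) applies whenever (i)–(iii) hold, but we have shown equality only in the mean-field model.
3. The inclusion of self-gravity, since the embedding in Section 7 is conformal and does not solve Einstein's equations.

## 10. Summary of the results

The rest-frame second moment of the energy was calculated for every massive positive-energy representation of the conformal group. It gives a sharp inverse law between energy and radius, with the constant $\Delta-\frac32$ for half-integer spin.

For confined quarks and gluons with baryon number one, the law becomes $m\bar r\ge4\hbar/c$. A solvable cyclic model has a regular bounce and attains the bound in its ground state, which is a homogeneous closed cosmos projected to zero momentum.

The factor 4 is thereby derived as the smallest possible value for the radiation radius in this class of models. Its agreement with the charge radius remains unexplained, and the nucleon's tensor radius lies below it.

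## Appendix A. Rest-frame variables

We use the following facts from Mack's construction [8].

- A massive representation $(\Delta;j_1,j_2)$ is realized on functions $\psi(p)$ on the forward cone, with values in the Lorentz representation $(j_1,j_2)$.
- The squared norm is $\int\psi^\dagger w(p)\psi\,d^4p$, with null functions divided out. The matrix $w$ is positive semidefinite, Lorentz covariant and homogeneous of degree $2\Delta-4$.
- The generators are differential operators.
- The lowest states of $H+K/a^2$ are $\Psi_a=e^{-ap^0}u$, with $u$ constant.

Rotation invariance gives $w=M^{2\Delta-4}\sum_sw_s\Pi_s$ at rest, where $\Pi_s$ projects on spin $s$ and $w_s\ge0$. Put $E=\sqrt{P^2+M^2}$, and let $B(p)$ represent the pure boost from rest to $p$. Since $d^4p=(M/E)\,d^3P\,dM$, the map

$$\psi\ \longmapsto\ \sqrt{M/E}\;M^{\Delta-2}\sum_s\sqrt{w_s}\,\Pi_sB(p)^{-1}\psi(p)$$

is unitary onto $L^2(d^3P\,dM)$, with values in the spin spaces that have $w_s>0$. It is smooth for $M>0$, so the generators remain differential operators. At $\mathbf P=0$ it sends $\Psi_a$ to $M^{\Delta-2}e^{-aM}$ times a constant vector.

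In these variables the Poincaré generators have Foldy's form [20], and dilatations rescale $(\mathbf P,M)$ unitarily. With the spin operator $\mathbf S$, the symbols are

$$\sigma_H=E,\qquad \sigma_{\mathbf J}=\mathbf X\times\mathbf P+\mathbf S,\qquad \sigma_{\mathbf N}=E\mathbf X+\frac{\mathbf P\times\mathbf S}{E+M},\qquad \sigma_D=\mathbf X\cdot\mathbf P+d.\tag{A.1}$$

## Appendix B. Calculation of the second moment

We need the commutators $[K,P_i]=2iN_i$ and $[K,H]=2iD$, and the quadratic Casimir operator

$$\mathbf J^2-\mathbf N^2-D^2+\tfrac12\{H,K\}+\tfrac12\{P_i,L_i\}=C,\tag{B.1}$$

$$C=\Delta(\Delta-4)+2j_1(j_1+1)+2j_2(j_2+1).$$

All symbols are polynomials in $\mathbf X$, so the symbol of a product is the finite Moyal sum

$$\begin{aligned}f\star g={}&fg+\tfrac i2\big(f_{X_i}g_{P_i}-f_{P_i}g_{X_i}\big)\\&-\tfrac18\big(f_{X_iX_j}g_{P_iP_j}-2f_{X_iP_j}g_{P_iX_j}+f_{P_iP_j}g_{X_iX_j}\big)+\cdots\end{aligned}$$

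Subscripts denote derivatives, and the order of the factors is kept. The omitted terms vanish for the products below.

The first commutator gives $\partial\sigma_K/\partial X_i=2\sigma_{N_i}$. Hence $\sigma_K$ is quadratic in $\mathbf X$, with leading term $EX^2$. At $\mathbf P=0$ we have $\nabla E=0$ and $\partial_i\partial_jE=\delta_{ij}/M$.

We now evaluate each term of (B.1) at $\mathbf X=\mathbf P=0$.

- For $\mathbf J^2$, the first-order term cancels and the second-order term is $\frac14\epsilon_{lij}\epsilon_{lji}=-\frac32$. The value is $\mathbf S^2-\frac32$.
- For $\mathbf N^2$, the first-order term cancels because $E$ commutes with the derivatives of $\sigma_{\mathbf N}$. The second-order term is $\frac14|\nabla E|^2$. The value is $0$.
- For $D^2$, the second-order term is $\frac14\delta_{ij}\delta_{ij}$. The value is $d^2+\frac34$.
- For $HK$ and $KH$, the first-order terms contain $\nabla E$. The second-order term is $-\frac18(\delta_{ij}/M)(2M\delta_{ij})=-\frac34$. The values are $MI-\frac34$ and $IM-\frac34$.
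- The symbol of $\frac12\{P_i,L_i\}$ is $P_i\sigma_{L_i}$. The value is $0$.

The Casimir relation and the second commutator become

$$\tfrac12(MI+IM)=C+3-\mathbf S^2+d^2,\qquad IM-MI=2id .$$

With $\theta=M\partial_M$ and $d=i(\theta+\frac12)$, we have $d^2-id=\frac14-\theta^2$. Therefore

$$MI=-\theta^2+C+\tfrac{13}4-\mathbf S^2 .$$

Division by $M$ gives equations (2) and (3). ∎

For the alternative radius of Section 8, note that $\frac12\{E,\mathbf X\}=E^{1/2}\mathbf XE^{1/2}$. The spin terms of $\mathbf N\cdot H^{-1}\mathbf N$ have vanishing symbol at the origin. The remainder is

$$E^{1/2}X^2E^{1/2}=X_iEX_i-E^{1/2}\nabla^2E^{1/2}.$$

Its symbol at the origin is $\frac{3}{4M}-\frac3{2M}=-\frac3{4M}$. Subtracting it from $I$ adds $\frac34$ to $\mu^2$.

## Appendix C. Integration of the cycle

Equation (2) gives

$$[I,M]=2id,\qquad[d,M]=iM,\qquad[d,I]=-iI .$$

These operators generate, in each channel, the unitary representation of the covering group of $SL(2,\mathbb R)$ with lowest weight $\mu+\frac12$ [11]. Under (9) the expectation values obey the closed system

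$$\dot{\mathcal E}=-2\beta\mathcal D,\qquad \dot{\mathcal I}=2\alpha\mathcal D,\qquad \dot{\mathcal D}=\alpha\mathcal E-\beta\mathcal I=\mathcal E-3br^3.\tag{C.1}$$

Direct differentiation shows that $\kappa^2=\mathcal E\mathcal I-\mathcal D^2$ is constant, and $\kappa\ge k$ by (5).

Put $p=\mathcal D/r$, so that $\mathcal E=\sqrt{p^2+\kappa^2/r^2}$. Using $\alpha+\beta r^2=1$, the system becomes

$$\dot r=\frac{p}{\mathcal E},\qquad \dot p=\frac{\kappa^2}{r^3\mathcal E}-3br^2 .$$

These are Hamilton's equations for

$$m=\sqrt{p^2+\kappa^2/r^2}+br^3.\tag{C.2}$$

The level sets of (C.2) in the half-plane $r>0$ are compact. The only critical point is $p=0$, $r^4=\kappa/(3b)$. Every other orbit is therefore periodic, and all solutions exist for all times.

Eliminating $p$ gives $\mathcal E=\kappa/(r\sqrt{1-\dot r^2})$. This yields (10), and also $r\ge\kappa/\mathcal E>\kappa/m$. Averaging the last equation of (C.1) gives $\bar{\mathcal E}=3\bar U$, which is condition (ii) and yields (11).

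It remains to construct the wave function. Insert the solution of (C.1) into $\alpha$ and $\beta$. Equation (9) is then linear and is solved by a curve in the covering group of $SL(2,\mathbb R)$. The resulting expectation values satisfy the linear system in (C.1) with the same coefficients and initial data. By uniqueness they coincide with the inserted solution. The evolution commutes with $\mu$, so $k$ is constant.

For the ground state, Result 2 gives $m\ge k_0/r+br^3$. The right side has its minimum $4k_0/(3r)$ at $3br^4=k_0$. The minimum is attained by $\varphi\propto M^{k_0-1/2}e^{-rM}$ in a lowest channel.

For this state $\alpha=\frac12$ and $\beta=1/(2r^2)$, and $(I+r^2M)\varphi=2k_0r\,\varphi$. The state is therefore stationary, which proves (12). ∎

Near the critical point, (C.2) describes an oscillator with inertia $\kappa/r$ and spring constant $4\kappa/r^3$. Its angular frequency is $2/r$ and its period is $\pi r$.
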